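\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\T}[1]{\mathbf{#1}}
\newcommand{\via}[1]{\xrightarrow{\,#1\,}}

\begin{document}
\begin{frontmatter}
\title{On K\"onig's rational function with monodromy group $M_{11}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a proof by hand of K\"onig's theorem that $(x^2-x-1)^5(x^2-x-1/16)-t\,x^3(x-1)^3(x^3-2)$ has Galois group $M_{11}$ over $\qq(t)$, with branch cycles of type $(2A,2A,3A,5A)$. The branch cycles are read off from the real graph of the associated rational function, with the help of one elementary estimate. No resolvent, reduction modulo primes or numerical approximation is needed.
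\end{abstract}
\end{frontmatter}

\section{Theoretical background}
\label{background}
We use two classical tools: the description of a real cover by reflections, and the description of $M_{11}$ by a block design.

Let $\varphi=P/D\in\rr(x)$, in lowest terms, have degree $n$, and assume that all its branch points lie on the circle $\mathbb{P}^1\rr$. They divide this circle into open intervals $I_0,\dots,I_{r-1}$, numbered cyclically. Neither open half plane contains a branch point. So the complement of $\varphi^{-1}(\mathbb{P}^1\rr)$ has $2n$ components, and $\varphi$ maps the closure of each of them homeomorphically onto a closed hemisphere. No component meets the real axis. By symmetry, exactly $n$ of them lie in the upper half plane; we call these the \emph{tiles}.

A tile has exactly one \emph{corner} over each branch point, and exactly one \emph{side of type $j$}, an open arc lying over $I_j$. A side which meets the real axis is contained in it, because it is then stable under complex conjugation, and $\varphi$ is real and injective on it. Define an involution $\tau_j$ of the set of tiles as follows. If the side of type $j$ of $T$ is real, then $\tau_j(T)=T$. Otherwise $\tau_j(T)$ is the other tile with this side.

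For non-real $t$, the union of a tile $T$ and its mirror image contains exactly one root of $P(x)-tD(x)$. Give this root the label $T$. When $t$ crosses $I_j$, the root crosses a side of type $j$ or the mirror image of one, so its label changes to $\tau_j(T)$. A standard loop around a branch point crosses the two adjacent intervals once each. Hence
\begin{equation}
\label{cycles}
(\tau_0\tau_1,\ \tau_1\tau_2,\ \dots,\ \tau_{r-1}\tau_0)
\end{equation}
is a tuple of branch cycles of $\varphi$. Its entries generate the Galois group of $P(x)-tD(x)$ over $\cc(t)$.

Next, for $i\in\ff_{11}$, let $\Pi_i$ be the partition of $\ff_{11}\cup\{\infty\}$ into the set
$$\{\infty,\ i+1,\ i+3,\ i+4,\ i+5,\ i+9\}$$
and its complement. These 22 sets are the blocks of the Paley--Hadamard $3$-$(12,6,2)$ design. The group of all permutations of the 12 points which permute $\Pi_0,\dots,\Pi_{10}$ is $M_{11}$, in its $3$-transitive action. It is simple of order $7920$ and has no outer automorphisms. Its elements of orders $2$, $3$ and $5$ form single classes $2A$, $3A$ and $5A$. For these standard facts, see \cite{Hall} and \cite{Atlas}.

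\section{Overview of known verification methods}
\label{overview}
K\"onig found the polynomial
$$f(x,t):=(x^2-x-1)^5(x^2-x-1/16)-t\,x^3(x-1)^3(x^3-2)$$
from a rational point on an elliptic Hurwitz curve, and showed that its Galois group over $\qq(t)$ is $M_{11}$ (\cite[Theorem 1]{Koe}). His lower bound for the group comes from factoring specializations modulo primes. For the upper bound, he expands the roots as Laurent series modulo many primes, reconstructs a resolvent of degree 22 by the Chinese remainder theorem, and factors $f$ over the function field of the resolvent. These steps are machine computations.

I know of no other published proof for this polynomial. Other general methods for such problems also rely on a computer. Among them are point counting on resolvent curves, due to Elkies (\cite{El}; cf.\ \cite{BW}), and certified numerical continuation of the roots (e.g.\ Duff and Lee, \cite{DL}).

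The tools of Section \ref{background} are old. Klein (\cite{Kl}) already related monodromy groups to drawings of the preimage of a real interval. For the factorization \eqref{cycles} into involutions, see D\`ebes and Fried (\cite{DF}). The cell decomposition given by $\varphi^{-1}(\mathbb{P}^1\rr)$ is the ``net'' which Eremenko and Gabrielov (\cite{EG}) use for functions with only real critical points, and Jones and Peters (\cite{JP}) read off monodromy from the real graph of a polynomial.

The rational function belonging to $f$ has four non-real critical points. What we add is the observation that its real graph nevertheless determines the $\tau_j$ up to a single choice, together with an estimate (Lemma \ref{disc}) which decides that choice. Both bounds for the Galois group then come from the same four permutations.

\section{A rational function with $M_{11}$-monodromy and four real branch points}
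From now on, let
$$\varphi(x):=\frac{(u-1)^5(u-1/16)}{u^3(x^3-2)},\qquad u:=x^2-x,$$
so that $f(x,t)=0$ means $\varphi(x)=t$. This function has degree 12. It has fivefold zeros at $z_{1,2}=(1\mp\sqrt5)/2$ and simple zeros at $w_{1,2}=(2\mp\sqrt5)/4$. It has triple poles at $0,1,\infty$, and simple poles at $q=\sqrt[3]{2}$ and the two other cube roots of $2$.

\subsection{The branch points and the real graph}
\label{graph}
Put $a:=(706-99\sqrt{11})/32$ and $b:=(706+99\sqrt{11})/32$, so that $0<a<b$.

\begin{lemma}
\label{real}
The branch points of $\varphi$ are $0,a,b,\infty$, with cycle structures $5^2.1^2$, $2^4.1^4$, $2^4.1^4$, $3^3.1^3$. There are exactly four real critical points $c_1,\dots,c_4$ over $\{a,b\}$. They satisfy
\begin{equation}
\label{order}
z_1<c_1<w_1<0<c_2<1<w_2<c_3<c_4<q<z_2,
\end{equation}
and $\varphi(c_1)=\varphi(c_4)=a$, $\varphi(c_2)=\varphi(c_3)=b$.
\end{lemma}
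\begin{proof}
For $s=\pm\sqrt{11}$, multiplying out (see the appendix) gives
\begin{equation}
\label{identity}
16\,f\bigl(x,\tfrac{706+99s}{32}\bigr)=Q^2R,
\end{equation}
where
\begin{align*}
Q&:=4x^4-4x^3+6x^2-10x+3+s(x^3-2x+1),\\
R&:=x^4-4x^3-x+5-\tfrac s2(x^3-3x^2-x+3).
\end{align*}
By the Riemann--Hurwitz formula, $\sum_t(12-|\varphi^{-1}(t)|)=22$. The values $0$ and $\infty$ contribute $8$ and $6$, while $a$ and $b$ contribute at least $4$ each. So there are no further branch points, and $QR$ has eight distinct roots. This gives the cycle structures.

Since $|s-4|<8$, the polynomial $Q''=48x^2+6(s-4)x+12$ is positive on $\rr$, so $Q$ is strictly convex. Moreover,
$$Q(0)=3+s,\qquad Q(1)=-1,\qquad Q(5/4)=(117+29s)/64>0.$$
Thus $Q$ has exactly two real roots. The smaller one is a point $c_1<0$ if $s<0$, and a point $c_2\in(0,1)$ if $s>0$. For both signs, the larger one lies in $(1,5/4)\subset(1,q)$; call these two roots $c_3<c_4$.

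All zeros and poles of $\varphi$ have odd order, so on the real axis $\varphi$ is positive exactly on
\begin{equation}
\label{sign}
(z_1,w_1)\cup(0,1)\cup(w_2,q)\cup(z_2,\infty).
\end{equation}
As $\varphi(c_i)>0$, this proves \eqref{order}. Finally, $\varphi$ rises from $w_2$ to $c_3$ and falls from $c_3$ to $c_4$, so $\varphi(c_3)=b$ and $\varphi(c_4)=a$.
\end{proof}

We need just one fact about non-real values of $x$.

\begin{lemma}
\label{disc}
An open arc with endpoint $0$ on which $\varphi$ is real and negative lies in the disc $|x|<1$.
\end{lemma}
\begin{proof}
The open set $\Omega:=\{x\in\cc : |u|<1,\ \operatorname{Re}x<1/2\}$ contains $0$. It lies in the disc, since $|x|^2\le|x|\,|x-1|<1$ on $\Omega$. It therefore suffices to show that
$$\varphi=\Bigl(u-2+\frac1u\Bigr)^2\cdot(1-u)\cdot\Bigl(1-\frac1{16u}\Bigr)\cdot\frac1{2-x^3}$$
is nowhere negative on $\partial\Omega$. There $|x|\le1$, so the argument of the last factor has absolute value at most $\pi/6$. If $\operatorname{Re}x=1/2$, then $u<0$ and the other three factors are positive. If $|u|=1$ and $u\ne1$, then the first factor is positive, and the arguments of the second and third have absolute values less than $\pi/2$ and $\pi/6$. In both cases $|\arg\varphi|<5\pi/6$. If $u=1$, then $\varphi=0$.
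\end{proof}

\subsection{The four involutions}
Let $I_0=(-\infty,0)$, $I_1=(0,a)$, $I_2=(a,b)$ and $I_3=(b,\infty)$. Every tile has exactly one corner at a zero of $\varphi$. Going from left to right, we number the tiles $\T1,\dots,\T5$ at $z_1$, then $\T6$ at $w_1$, then $\T7$ at $w_2$, and finally $\T8,\dots,\T{12}$ at $z_2$.

\begin{prop}
\label{involutions}
With this numbering,
\begin{align*}
\tau_0&=(\T2,\T3)(\T4,\T5)(\T9,\T{10})(\T{11},\T{12}),&
\tau_1&=(\T1,\T2)(\T3,\T4)(\T8,\T9)(\T{10},\T{11}),\\
\tau_2&=(\T1,\T2)(\T3,\T{11})(\T4,\T{10})(\T5,\T6),&
\tau_3&=(\T1,\T{11})(\T2,\T3)(\T5,\T6)(\T7,\T9).
\end{align*}
\end{prop}
\begin{proof}
Walk from left to right just above the real axis, and return along a large semicircle. The tile changes only when we pass a real critical point $v$. If $v$ has multiplicity $e$, we cross $e-1$ sides there. Around $v$, the sides lie alternately over the two intervals ending at $\varphi(v)$. So the types crossed are determined by the type of the real side along which we arrive, and that is given by Lemma \ref{real} and \eqref{sign}. Writing $T\via{j}T'$ for $\tau_j(T)=T'$, and $V,X,Y,Z$ for tiles not yet identified, we obtain:
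$$
\begin{array}{c|c|c|l}
v&\varphi(v)&\text{type on arrival}&\text{tiles passed}\\ \hline
z_1&0&0&\T1\via1\T2\via0\T3\via1\T4\via0\T5\\
c_1&a&1&\T5\via2\T6\\
0&\infty&0&\T6\via3Y\via0X\\
c_2&b&3&X\via2Z\\
1&\infty&3&Z\via0V\via3\T7\\
c_3&b&2&\T7\via3V\\
c_4&a&2&V\via1\T8\\
z_2&0&0&\T8\via1\T9\via0\T{10}\via1\T{11}\via0\T{12}\\
\infty&\infty&3&\T{12}\via0\T{11}\via3\T1
\end{array}
$$
(The first steps at $c_3$ and at $\infty$ undo the preceding ones, as the $\tau_j$ are involutions.) Every non-real side of type $0$ or $1$ ends at $z_1$ or $z_2$. These two rows therefore give $\tau_0$ and $\tau_1$ completely. It follows that $V=\tau_1(\T8)=\T9$ and $Z=\tau_0(\T9)=\T{10}$.

The tiles $X$ and $Y$ share a side $\gamma$ of type $0$, which ends at the pole $0$. The tiles $\T9,\dots,\T{12}$ have their corners over $\infty$ at the poles $1$ and $\infty$. Hence $\{X,Y\}$ is $\{\T2,\T3\}$ or $\{\T4,\T5\}$, and the other end of $\gamma$ is $z_1$. By Lemma \ref{disc}, the closed region $\Delta$ bounded by $\gamma$ and $[z_1,0]$ lies in the disc $|x|<1$, where $0$ is the only pole. The tile $\T5$ has the side $(z_1,c_1)$, so it lies in $\Delta$. It must then have a corner at $0$, and so it is $X$ or $Y$. But $X$ has the side $(0,c_2)$, which is outside $\Delta$. Thus $Y=\T5$ and $X=\T4$.

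On the real axis, $\varphi$ takes values in $I_3$ on $(0,c_2)$, $(c_2,1)$, $(c_4,q)$ and $(z_2,\infty)$, and nowhere else. So the fixed points of $\tau_3$ are exactly $\T4,\T{10},\T8,\T{12}$. The table gives the cycles $(\T5,\T6)$, $(\T7,\T9)$ and $(\T1,\T{11})$, which leaves $(\T2,\T3)$.

Likewise, $\varphi$ takes values in $I_2$ on $(w_2,c_3)$, $(c_3,c_4)$, $(c_4,q)$ and $(z_2,\infty)$, and nowhere else. So the fixed points of $\tau_2$ are exactly $\T7,\T9,\T8,\T{12}$. The table gives the cycles $(\T5,\T6)$ and $(\T4,\T{10})$. The branch cycle $\tau_1\tau_2$ at $a$ has order 2, so $\tau_1$ commutes with $\tau_2$. Conjugating $(\T4,\T{10})$ by $\tau_1$ thus gives a third cycle $(\T3,\T{11})$ of $\tau_2$, which leaves $(\T1,\T2)$.
\end{proof}

\subsection{The Galois group}

\begin{satz}[K\"onig]
\label{main}
The polynomial $f(x,t)=(x^2-x-1)^5(x^2-x-1/16)-t\,x^3(x-1)^3(x^3-2)$ has Galois group $M_{11}$ over $\qq(t)$, and also over $\cc(t)$. Its branch cycles at $a,b,\infty,0$ lie in the classes $2A,2A,3A,5A$, and there are no other branch points.
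\end{satz}
\begin{proof}
Identify the tiles $\T1,\dots,\T{12}$, in this order, with the points
$$9,\ 5,\ 1,\ 4,\ 3,\ 2,\ \infty,\ 10,\ 0,\ 8,\ 7,\ 6$$
of $\ff_{11}\cup\{\infty\}$. The involutions of Proposition \ref{involutions} then permute the partitions $\Pi_i$:
$$
\begin{array}{c|l|l}
&\text{action on the points}&\text{action on the indices of the }\Pi_i\\ \hline
\tau_0&(0,8)(1,5)(3,4)(6,7)&(1,9)(2,3)(4,8)(5,6)\\
\tau_1&(0,10)(1,4)(5,9)(7,8)&(1,8)(2,5)(6,7)(9,10)\\
\tau_2&(1,7)(2,3)(4,8)(5,9)&(0,4)(1,5)(2,8)(6,7)\\
\tau_3&(0,\infty)(1,5)(2,3)(7,9)&(0,5)(1,4)(2,8)(3,9)
\end{array}
$$
So $\Gamma:=\langle\tau_0,\dots,\tau_3\rangle$ is contained in $M_{11}$. The last column shows that $\Gamma$ is transitive on the eleven partitions. By \eqref{cycles}, the Galois group $G$ of $f$ over $\cc(t)$ has index at most 2 in $\Gamma$, and therefore $11$ divides $|G|$.

The group $G$ is transitive on the 12 roots, being the monodromy group of a rational function. By Lemma \ref{real}, it contains elements of orders $2$, $3$ and $5$ which have fixed points, so the order of a point stabilizer is divisible by $30$. Altogether, $|G|$ is divisible by $11\cdot12\cdot30=7920/2$. As $M_{11}$ is simple, $G=M_{11}$. The statement on the branch cycles now follows from Lemma \ref{real}.

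Finally, the Galois group over $\qq(t)$ contains $G$ as a normal subgroup. All automorphisms of $M_{11}$ are inner, and its centralizer in $S_{12}$ is trivial by double transitivity. So $M_{11}$ is its own normalizer in $S_{12}$, and the two Galois groups coincide.
\end{proof}

\noindent{\bf Remarks}:
\begin{itemize}
\item The longest calculation above is \eqref{identity}. It only establishes the ramification of $f$, which is part of the statement and has to be checked in K\"onig's proof as well.
\item Lemma \ref{disc} cannot simply be omitted. The choice $X=\T2$, $Y=\T3$ also fits the table in the proof of Proposition \ref{involutions}. It leads to $\tau_2=(\T1,\T{11})(\T2,\T{10})(\T3,\T4)(\T5,\T6)$, and then $\tau_0\tau_2$ has a $7$-cycle, which is impossible in $M_{11}$.
\end{itemize}

\section{Questions for further research}
We have treated only the polynomial $f$, and not the other examples in \cite{Koe}. For a real function with non-real branch points, the components of $\varphi^{-1}(\cc\setminus\rr)$ need not map bijectively onto half planes, and it would be interesting to see how much of the argument survives. Also, our proof takes $f$ as given. It does not answer K\"onig's question of why this Hurwitz family has a member with such small coefficients.

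\section{Appendix: Coefficients for the identity in Section \ref{graph}}
Put $N:=(u-1)^5(16u-1)$ and $D:=u^3(x^3-2)$. Then \eqref{identity} says that $N-(353+\frac{99}{2}s)D=Q^2R$, where $s^2=11$. The table lists the coefficients of $x^k$; the last column is the common value of both sides.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|r|r|r|r|r}
k&N&D&Q^2&R&Q^2R\\ \hline
12&16&&&&16\\
11&-96&&&&-96\\
10&159&&&&159\\
9&85&1&&&-268-99s/2\\
8&-405&-3&16&&654+297s/2\\
7&54&3&-32+8s&&-1005-297s/2\\
6&431&-3&75-8s&&1490+297s/2\\
5&-69&6&-128-4s&&-2187-297s\\
4&-255&-6&96+4s&1&1863+297s\\
3&-10&2&-122-26s&-4-s/2&-716-99s\\
2&69&&180+52s&3s/2&69\\
1&21&&-104-32s&-1+s/2&21\\
0&1&&20+6s&5-3s/2&1
\end{array}
$$

\begin{thebibliography}{99}
\bibitem{BW} D.~Barth, A.~Wenz, \emph{On Elkies' method for bounding the transitivity degree of Galois groups}, arXiv:1905.05624.
\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.
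\bibitem{DF} P.~D\`ebes, M.~D.~Fried, \emph{Nonrigid constructions in Galois theory}, Pacific J.\ Math.\ 163 (1994), 81--122.
\bibitem{DL} T.~Duff, K.~Lee, \emph{Certifying Galois/monodromy actions via homotopy graphs}, arXiv:2603.17288.
\bibitem{El} N.~D.~Elkies, \emph{The complex polynomials $P(x)$ with $\mathrm{Gal}(P(x)-t)\cong M_{23}$}, in: ANTS X, Open Book Ser.\ 1 (2013), 359--367.
\bibitem{EG} A.~Eremenko, A.~Gabrielov, \emph{Rational functions with real critical points and the B.\ and M.\ Shapiro conjecture in real enumerative geometry}, Ann.\ of Math.\ 155 (2002), 105--129.
\bibitem{Hall} M.~Hall, Jr., \emph{Note on the Mathieu group $M_{12}$}, Arch.\ Math.\ 13 (1962), 334--340.
\bibitem{JP} R.~Jones, H.~Peters, \emph{Blocks of monodromy groups in complex dynamics}, arXiv:0901.4526.
\bibitem{Kl} F.~Klein, \emph{\"Uber die Transformation elfter Ordnung der elliptischen Functionen}, Math.\ Ann.\ 15 (1879), 533--555.
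\bibitem{Koe} J.~K\"onig, \emph{On rational functions with monodromy group $M_{11}$}, arXiv:1503.06686.
\end{thebibliography}
\end{document}
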